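\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\Out}{Out}
\newcommand{\PP}{\mathbb P}
\newcommand{\PCurr}{\PP\Curr(F_N)}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}

\title[North-South dynamics via bounded orbits]{North-South dynamics on the space of currents via bounded orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lustig and Uyanik proved that a hyperbolic outer automorphism of a free group has generalized uniform North-South dynamics on projectivized currents, provided that it and its inverse have train track representatives. We give a short, self-contained proof. A pigeonhole argument shows that no non-zero current has a bounded orbit, and the dynamics then follows from compactness.
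\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class acts on Thurston's sphere of projective measured laminations with one attracting and one repelling fixed point, and all other orbits run from the second to the first \cite{Th}. For a free group $F_N$ of rank $N\ge2$ there are two counterparts of this theorem. Levitt and Lustig \cite{LL} proved one for fully irreducible elements of $\Out(F_N)$ acting on compactified Outer space. Martin \cite{Mar} (see also \cite{U1}) proved one for hyperbolic fully irreducible elements acting on the space $\PCurr$ of projectivized geodesic currents.

Here $\phi\in\Out(F_N)$ is \emph{hyperbolic}, or \emph{atoroidal}, if no positive power of $\phi$ fixes a non-trivial conjugacy class. When such a $\phi$ is reducible, the two fixed points have to be replaced by larger sets. Let $f$ be an expanding train track representative of a suitable power of $\phi$. For each edge $e$, the frequencies of subpaths in $f^t(e)$ converge to a current $\mu_+(e)$. The \emph{simplex of attraction} $\Delta_+(\phi)$ is the projectivization of the convex cone spanned by the $\mu_+(e)$, and the \emph{simplex of repulsion} is $\Delta_-(\phi)=\Delta_+(\phi^{-1})$. Our purpose is to give a new proof of the main theorem of \cite{LU2}.

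\begin{thm}[Lustig--Uyanik]\label{main}
Suppose that $\phi\in\Out(F_N)$ is hyperbolic and that each of $\phi$, $\phi^{-1}$ has an (absolute) train track representative. Then $\Delta_+(\phi)$ and $\Delta_-(\phi)$ are disjoint, $\phi$-invariant, finite dimensional simplices. If $U$ is a neighborhood of $\Delta_\pm(\phi)$ and $K\subset\PCurr\smallsetminus\Delta_\mp(\phi)$ is compact, then $\phi^{\pm n}(K)\subset U$ for all sufficiently large $n$.
\end{thm}

The proof in \cite{LU2} analyzes indivisible Nielsen paths, compares the ``goodness'' of a loop for two train track maps, and estimates the distance from its iterates to the simplices. It also relies on a separate paper \cite{LU1} for the existence of the $\mu_+(e)$. Uyanik \cite{U2} carried this scheme over to all atoroidal automorphisms by means of completely split relative train tracks, and Guerch \cite{Gu} obtained a relative version.

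We start instead from a description of the poles in terms of the length $\|\mu\|$ of a current. Set
\begin{equation}\label{cones}
\C_\pm(\phi)=\Big\{\mu\in\Curr(F_N)\ \Big|\ \sup_{n\ge0}\|\phi^{\mp n}\mu\|<\infty\Big\}.
\end{equation}
Once these two cones are known to meet only in $0$, North-South dynamics between them is a matter of compactness. The equality $\Delta_\pm(\phi)=\PP\C_\pm(\phi)$ can be checked afterwards, with no uniform estimates. Nielsen paths and goodness do not appear, and we use neither \cite{LU1} nor Brinkmann's hyperbolicity theorem \cite{Br}. The only results quoted are the basic properties of currents and the classical Perron--Frobenius theorem.

The method also yields the convergence of individual orbits. For rational currents this is the second theorem of \cite{LU2}; the general case is stated there as an expectation.

\begin{thm}\label{pointwise}
Let $\phi$ be as in Theorem \ref{main}. There is a positive power $\psi$ of $\phi$ such that, for every current $\mu\neq0$, both sequences $\psi^{\pm n}[\mu]$ converge as $n\to\infty$. The limit lies in $\Delta_\pm(\phi)$ unless $[\mu]\in\Delta_\mp(\phi)$, which never happens for rational $\mu$.
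\end{thm}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{prelim} fixes notation.
\item Section \ref{NSD} derives North-South dynamics from the absence of bounded orbits. This adapts a classical argument on quasi-Anosov systems, due to Sacker--Sell \cite{SS} and Ma\~n\'e \cite{Man}.
\item Section \ref{tt} rules out bounded orbits. The principle that long legal segments multiply in the future, and illegal turns in the past, comes from \cite{BFH,Br,Mar}. The new step is Lemma \ref{closing}, which replaces the study of Nielsen paths in \cite{BFH,Br,LU2} by closing up a short subpath of a loop.
\item Section \ref{simplex} constructs the $\mu_+(e)$ and shows that they span $\C_+(\phi)$. Recovering a current from edge weights in this way is an idea of B\'edaride, Hilion and Lustig \cite{BHL}; we prove the little that we need.
\item Section \ref{hyp} deduces the two theorems.
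\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Paths and loops}
Let $\Gamma$ be a finite connected graph with a marking $\pi_1\Gamma\cong F_N$, and let $E$ contain one orientation of each edge. All paths are edge paths. We write $|\gamma|$ for the number of edges of $\gamma$ and $\bar\gamma$ for its reverse. A \emph{loop} is a non-trivial, cyclically reduced closed path, read cyclically. We identify loops with non-trivial conjugacy classes, so that $\Out(F_N)$ acts on them. If $\gamma$ is a non-trivial reduced path and $x$ is a path or loop, then $\langle\gamma,x\rangle$ is the number of occurrences of $\gamma$ or $\bar\gamma$ in $x$. In a loop, occurrences may wrap around and are counted by starting position.

\subsection{Train track maps}
A \emph{train track representative} of $\phi$ is a homotopy equivalence $f\colon\Gamma\to\Gamma$ inducing $\phi$, sending vertices to vertices, such that each $f^n$ maps each edge locally injectively onto a non-trivial reduced path. A path or loop is \emph{legal} if all its $f^n$-images are reduced. Thus $f$ maps legal paths to legal paths. An \emph{illegal turn} is a reduced path of length two which is not legal. A reduced path or a loop is legal exactly when it contains no illegal turn.

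The map $f$ is \emph{expanding} if $|f^n(e)|\to\infty$ for every edge $e$. For hyperbolic $\phi$ this can always be arranged. Indeed, the edges with $|f^n(e)|$ bounded form an invariant subgraph. It is a forest, since a loop in it would have a finite orbit. The image of any other edge is not contained in this forest, and collapsing a forest keeps reduced paths reduced. So the collapse gives a train track representative with fewer edges, and we repeat until $f$ is expanding.

The \emph{transition matrix} of $f$ is $M=(\langle e',f(e)\rangle)_{e',e\in E}$.

\begin{conv}\label{conv}
In Sections \ref{tt} and \ref{simplex}, $\phi$ is hyperbolic and $f$ is an expanding train track representative of $\phi$. Both are replaced by a positive power, so that $|f(e)|\ge2$ for all $e$, and so that $M$ has a block triangular form whose diagonal blocks are primitive or zero.
\end{conv}

\subsection{Geodesic currents}
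A \emph{current} is a locally finite Borel measure on the space of pairs of distinct points of $\partial F_N$, invariant under $F_N$ and under the flip. For a non-trivial reduced path $\gamma$, let $\langle\gamma,\mu\rangle$ be the $\mu$-measure of the set of lines in $\widetilde\Gamma$ which run through a fixed lift of $\gamma$. Put $\|\mu\|=\sum_{e\in E}\langle e,\mu\rangle$. We use three standard facts \cite{Ka}.
\begin{enumerate}
\item The coordinates $\langle\gamma,\mu\rangle$ identify $\Curr(F_N)$ with the cone of non-negative solutions of the \emph{Kirchhoff conditions}
\[
\langle\gamma,\mu\rangle=\langle\bar\gamma,\mu\rangle=\sum_{\gamma e\ \text{reduced}}\langle\gamma e,\mu\rangle ,
\]
where $e$ runs over oriented edges, with the topology of pointwise convergence. In particular, the sets $\{\|\mu\|\le r\}$ and the space $\PCurr\cong\{\|\mu\|=1\}$ are compact and metrizable.
\item Each loop $c$ defines a current $\eta_c$ with $\langle\gamma,\eta_c\rangle=\langle\gamma,c\rangle$. The multiples of these, called \emph{rational} currents, are dense.
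\item $\Out(F_N)$ acts on $\Curr(F_N)$ by linear homeomorphisms, and $\phi\eta_c=\eta_{\phi(c)}$.
\end{enumerate}

By (2), an inequality between continuous homogeneous functions of $\mu$ holds for all currents once it holds for loops. By compactness, the ratio $\|\phi\mu\|/\|\mu\|$ is bounded above and away from $0$, and so is the ratio of the lengths defined by two marked graphs. Hence the cones $\C_\pm=\C_\pm(\phi)$ of \eqref{cones} do not depend on $\Gamma$, and they do not change when $\phi$ is replaced by a positive power. They are convex and $\phi$-invariant.

\section{North-South dynamics}\label{NSD}

In this section $\phi$ is any element of $\Out(F_N)$ with $\C_+\cap\C_-=\{0\}$. In other words, $\sup_{n\in\Z}\|\phi^n\mu\|=\infty$ for every $\mu\ne0$.

\begin{lem}\label{max}
There is a constant $D$ such that for every current $\mu$:
\begin{enumerate}
\item[(a)] $\|\phi^j\mu\|\le D\max\{\|\mu\|,\|\phi^n\mu\|\}$ whenever $0\le j\le n$;
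\item[(b)] if $\mu\in\C_\pm$, then $\|\phi^{\mp j}\mu\|\le D\|\mu\|$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The open sets $\{[\nu]\mid\|\phi^k\nu\|>2\|\nu\|\}$, $k\in\Z$, cover $\PCurr$. So for some $m$, those with $|k|\le m$ already cover it. Choose $A$ with $\|\phi^k\nu\|\le A\|\nu\|$ for all $\nu$ and all $|k|\le m$.

Let $\mu\neq0$, and let $I\subset\Z$ be an interval or a half-line such that $s=\sup_{j\in I}\|\phi^j\mu\|$ is finite. Pick $j\in I$ with $\|\phi^j\mu\|\ge s/2$. Then $\|\phi^{j+k}\mu\|>s$ for some $|k|\le m$, so $j+k\notin I$. Thus $j$ is within $m$ of an endpoint $p$ of $I$, and $s\le2\|\phi^j\mu\|\le2A\|\phi^p\mu\|$. Both claims follow, with $D=2A$.
\end{proof}

\begin{prop}\label{NS}
The sets $\PP\C_+$ and $\PP\C_-$ are compact. If $U$ is a neighborhood of $\PP\C_\pm$ and $K\subset\PCurr\smallsetminus\PP\C_\mp$ is compact, then $\phi^{\pm n}(K)\subset U$ for all large $n$.
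\end{prop}

\begin{proof}
The inequalities in Lemma \ref{max}(b) characterize $\C_\pm$, so these cones are closed. For the second claim we may take the upper signs, by symmetry, and assume $U$ open. If the claim fails, there are $[\mu_k]\in K$ with $\|\mu_k\|=1$, and $n_k\to\infty$, such that $\nu_k=\phi^{n_k}\mu_k/\|\phi^{n_k}\mu_k\|$ has $[\nu_k]\notin U$. After passing to a subsequence, $\mu_k\to\mu\notin\C_-$ and $\nu_k\to\nu\notin\C_+$.

Fix $p\ge0$ with $\|\phi^p\mu\|>D$. For large $k$ we have $n_k\ge p$ and $\|\phi^p\mu_k\|>D$, so Lemma \ref{max}(a) forces $\|\phi^{n_k}\mu_k\|>\|\mu_k\|$. The same lemma then gives $\|\phi^{-j}\nu_k\|\le D$ for $0\le j\le n_k$. In the limit $\|\phi^{-j}\nu\|\le D$ for all $j\ge0$. So $\nu\in\C_+$, a contradiction.
\end{proof}

\section{Train tracks}\label{tt}

Let $\phi$ and $f$ be as in Convention \ref{conv}. The loop $\phi^n(c)$ is obtained from $f^n(c)$ by cancelling adjacent inverse edges, in any order. We need the following form of bounded cancellation \cite{Co}.

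\begin{lem}\label{BCL}
For each $n\ge1$ there is an integer $B_n\ge1$ with the following property. If an edge $e$ of a loop $c$ is separated from every illegal turn of $c$ by at least $B_n$ edges, then no part of $f^n(e)$ is cancelled in $f^n(c)$.
\end{lem}

\begin{proof}
A lift of $f^n$ to $\widetilde\Gamma$ is a quasi-isometry, so points with equal images are at distance at most some $B_n$. Lift $c$ to a line. If part of $f^n(e)$ is cancelled, then an interior point $x$ of a lift of $e$ has the same image as another point $y$ of this line. The segment $[x,y]$ has length at most $B_n$. It passes through an illegal turn, because the lift of $f^n$ is injective on legal segments.
\end{proof}

Set $L=4B_1$. For a loop $c$, let $i(c)$ be the number of its illegal turns, and let $\ell(c)$ be the number of its legal subpaths of length $L+1$, counted by starting position. Both are finite linear combinations of the $\langle\gamma,c\rangle$. So they extend to continuous linear functions on $\Curr(F_N)$, with values $i(\mu),\ell(\mu)\in[0,\|\mu\|]$.

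If $m=i(c)\ge1$, cutting $c$ at its illegal turns gives legal paths $\sigma_k$, which we index by $k\in\Z$ with period $m$. Since $f^n(\sigma_k)$ is reduced, cancellation removes edges only from its two ends. Thus, for given $n$,
\begin{equation}\label{dec}
c=\sigma_1\cdots\sigma_m,\qquad f^n(\sigma_k)=\alpha_k\tau_k\beta_k,\qquad\phi^n(c)=\tau_1\cdots\tau_m ,
\end{equation}
where the surviving parts $\tau_k$ are legal, and possibly trivial. Writing $x^+=\max\{x,0\}$, we have
\begin{equation}\label{counts}
\begin{gathered}
\ell(c)=\sum_{k=1}^m(|\sigma_k|-L)^+,\qquad \ell(\phi^n(c))\ge\sum_{k=1}^m(|\tau_k|-L)^+,\\
i(\phi^n(c))\le\#\{1\le k\le m\mid\tau_k\text{ is non-trivial}\}.
\end{gathered}
\end{equation}

\begin{lem}\label{easy}
Every current $\mu$ satisfies
\[
\text{\rm(a) } i(\phi\mu)\le i(\mu),\qquad
\text{\rm(b) } \ell(\phi\mu)\ge2\,\ell(\mu),\qquad
\text{\rm(c) } \|\mu\|\le \ell(\mu)+L\,i(\mu).
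\]
\end{lem}

\begin{proof}
It suffices to consider a loop $c$. If $c$ is legal, then so is $\phi(c)=f(c)$, and $\ell$ equals the length on both, so the claims are clear. Otherwise use \eqref{dec} with $n=1$. Then (a) and (c) are immediate from \eqref{counts}. Lemma \ref{BCL} gives $|\tau_k|\ge2(|\sigma_k|-2B_1)$, that is, $|\tau_k|-L\ge2(|\sigma_k|-L)$. This proves (b).
\end{proof}

The next lemma is the heart of the proof. It says that in the absence of long legal segments, a definite proportion of the illegal turns must disappear.

\begin{lem}\label{closing}
There are integers $R,T\ge1$ such that every current $\mu$ satisfies
\[
\frac{i(\mu)}{R}\ \le\ \ell(\mu)+\ell(\phi^T\mu)+\big(i(\mu)-i(\phi^T\mu)\big).
\]
\end{lem}

\begin{proof}
Let $p$ be the number of non-trivial legal paths of length at most $L$, and set $R=p^2+2$. There are finitely many loops of length at most $RL$, and none of them is $\phi$-periodic. So we can choose $T$ such that for all loops $c'$,
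\begin{equation}\label{escape}
|c'|\le RL\quad\Longrightarrow\quad|\phi^T(c')|>RL .
\end{equation}

It suffices to prove the inequality for a loop $c$, and we may assume $m=i(c)\ge1$. Use \eqref{dec} with $n=T$. Call $k$ \emph{exceptional} if $|\sigma_k|>L$, or $|\tau_k|>L$, or $\tau_k$ is trivial. By \eqref{counts}, the three terms on the right of the inequality bound the numbers of $k\in\{1,\dots,m\}$ of these three kinds. Hence it is enough to show that any $R$ consecutive integers include an exceptional one.

Suppose that $R$ consecutive integers are all non-exceptional, and let $h,h+1$ be two of them. The paths $\tau_h$ and $\tau_{h+1}$ are non-trivial, so $\beta_h\alpha_{h+1}$ cancels completely, while $\tau_h\tau_{h+1}$ is reduced. Therefore $\alpha_{h+1}=\bar\beta_h$, and this path is the longest common initial subpath of $f^T(\bar\sigma_h)$ and $f^T(\sigma_{h+1})$. In particular it \emph{depends only on the pair of paths} $(\sigma_h,\sigma_{h+1})$.

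Our integers provide $p^2+1$ such pairs, so two are equal: $(\sigma_j,\sigma_{j+1})=(\sigma_k,\sigma_{k+1})$ with $j<k$. Then $c'=\sigma_{j+1}\cdots\sigma_k$ is a loop, because $\sigma_k\sigma_{j+1}=\sigma_k\sigma_{k+1}$ is a reduced path. Moreover $\alpha_{j+1}=\alpha_{k+1}=\bar\beta_k$, so $f^T(c')$ is homotopic to
\[
\alpha_{j+1}\,(\tau_{j+1}\cdots\tau_k)\,\bar\alpha_{j+1}.
\]
Thus $c'$ and $\phi^T(c')$ both have length at most $(k-j)L\le RL$. This contradicts \eqref{escape}.
\end{proof}

\begin{prop}\label{nobounded}
We have $\C_+\cap\C_-=\{0\}$.
\end{prop}

\begin{proof}
Let $\mu$ have a bounded orbit. Then $\ell$ and $i$ are bounded on this orbit, so $\ell$ vanishes on it by Lemma \ref{easy}(b). Lemma \ref{closing} now gives $i(\phi^T\nu)\le(1-1/R)\,i(\nu)$ for every $\nu$ in the orbit. Hence $i(\mu)\le(1-1/R)^n\,i(\phi^{-nT}\mu)\to0$. By Lemma \ref{easy}(c), $\mu=0$.
\end{proof}

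\section{The simplex of attraction}\label{simplex}

We keep Convention \ref{conv}. For a path or current $x$, let $v(x)=(\langle e,x\rangle)_{e\in E}$ be its vector of edge weights. For a vector $v=(v_e)_{e\in E}$, put
\[
S_n(\gamma,v)=\sum_{e\in E}v_e\,\langle\gamma,f^n(e)\rangle .
\]

\begin{lem}\label{count}
There are constants $K_n$ such that, for every non-trivial reduced path $\gamma$, every legal path $\rho$ and every current $\mu$,
\begin{align}
|\langle\gamma,f^n(\rho)\rangle-S_n(\gamma,v(\rho))|&\le(|\gamma|-1)\,|\rho|,\label{cpath}\\
|\langle\gamma,\phi^n\mu\rangle-S_n(\gamma,v(\mu))|&\le(|\gamma|-1)\,\|\mu\|+K_n\,i(\mu).\label{ccurr}
\end{align}
\end{lem}

\begin{proof}
The path $f^n(\rho)$ is a concatenation of $|\rho|$ blocks, the images of the edges of $\rho$. The sum $S_n$ counts the occurrences inside the blocks, and at most $|\gamma|-1$ occurrences cross each junction. This gives \eqref{cpath}. For a loop $c$, the same count applies to $\phi^n(c)$, except that some blocks are shortened or deleted. By Lemma \ref{BCL} at most $2B_n\,i(c)$ blocks are affected. So \eqref{ccurr} holds for loops, and hence for currents, with $K_n=2B_n\max_e|f^n(e)|$.
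\end{proof}

\begin{prop}\label{edge}
For each $e\in E$ the limits
\[
\langle\gamma,\mu_+(e)\rangle=\lim_{t\to\infty}\frac{\langle\gamma,f^t(e)\rangle}{|f^t(e)|}
\]
exist and define a current $\mu_+(e)$ of length $1$. It satisfies $i(\mu_+(e))=0$ and $\phi\mu_+(e)=\lambda_e\,\mu_+(e)$ for some $\lambda_e\ge2$.
\end{prop}

\begin{proof}
Restrict $M$ to the edges which are crossed by some $f^s(e)$, $s\ge0$, and let $\lambda$ be the spectral radius of this matrix. Its column sums are at least $2$, so $\lambda\ge2$. Its diagonal blocks are primitive or zero, so by Perron--Frobenius all its other eigenvalues have modulus less than $\lambda$. The Jordan form gives
\[
v(f^t(e))=M^tv(e)=\lambda^tP(t)+o(\lambda^t)
\]
for a vector valued polynomial $P$. If $f^s(e)$ crosses $e'$, then $|f^t(e')|\le|f^{s+t}(e)|=O(|f^t(e)|)$. So the norm of the $t$-th power of the restricted matrix, which is at least $\lambda^t$, is $O(|f^t(e)|)$. Hence $P\neq0$. It follows that $v(f^t(e))/|f^t(e)|$ converges to a vector $v$, and that $|f^{t+1}(e)|/|f^t(e)|\to\lambda$.

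Let $a$ be an accumulation point of the bounded sequence $\langle\gamma,f^t(e)\rangle/|f^t(e)|$. Apply \eqref{cpath} to $\rho=f^{t-n}(e)$, divide by $|\rho|$, and let $t\to\infty$ along a subsequence which gives $a$. We obtain
\begin{equation}\label{unique}
|\lambda^na-S_n(\gamma,v)|\le|\gamma|\qquad\text{for all }n\ge1 .
\end{equation}
At most one number $a$ has this property, so the limit exists. The counts $\langle\gamma,f^t(e)\rangle$ satisfy the Kirchhoff conditions up to an error of at most $2$, so the limits define a current $\mu=\mu_+(e)$. Clearly $v(\mu)=v$, $\|\mu\|=1$ and $i(\mu)=0$.

Comparing \eqref{unique} with \eqref{ccurr} gives $|\langle\gamma,\phi^n\mu\rangle-\lambda^n\langle\gamma,\mu\rangle|\le2|\gamma|$. Thus $\lambda^{-n}\phi^n\mu\to\mu$, and applying $\phi$ to this limit gives $\phi\mu=\lambda\mu$.
\end{proof}

\begin{prop}\label{span}
The cone $\C_+$ is spanned by the currents $\mu_+(e)$, and $\Delta_+(\phi)=\PP\C_+$ is a finite dimensional simplex.
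\end{prop}

\begin{proof}
By Proposition \ref{edge}, each $\mu_+(e)$ lies in $\C_+$. Conversely, let $\mu\in\C_+$ and $\mu_n=\phi^{-n}\mu$. The sequence $(\mu_n)_{n\ge0}$ is bounded, and each of its accumulation points has a bounded two-sided orbit. So $\mu_n\to0$ by Proposition \ref{nobounded}. By Lemma \ref{easy}(a) we have $i(\mu_n)\le i(\mu_k)$ for $k\ge n$, so $i(\mu_n)=0$ for all $n$. Now \eqref{ccurr}, applied to $\mu_n$, reads
\[
\Big|\langle\gamma,\mu\rangle-\sum_{e\in E}a_{e,n}\frac{\langle\gamma,f^n(e)\rangle}{|f^n(e)|}\Big|\le(|\gamma|-1)\|\mu_n\|,
\qquad\text{where } a_{e,n}=\langle e,\mu_n\rangle\,|f^n(e)| .
\]
Summing over $\gamma\in E$ shows that $\sum_ea_{e,n}=\|\mu\|$. So along a subsequence each $a_{e,n}$ converges to some $a_e\ge0$, and $\mu=\sum_ea_e\,\mu_+(e)$.

Finally, choose a minimal spanning subfamily of the $\mu_+(e)$. Its members lie on distinct extremal rays of $\C_+$. Let $\nu,\nu'$ be two of them. Their infimum as measures is a current $\kappa$, and $\kappa$, $\nu-\kappa$, $\nu'-\kappa$ all lie in $\C_+$ by \eqref{cones}. By extremality $\kappa$ is a multiple of both $\nu$ and $\nu'$, so $\kappa=0$. The members of the subfamily are therefore mutually singular, and hence linearly independent.
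\end{proof}

\section{Hyperbolic automorphisms}\label{hyp}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a positive power $\psi$ of $\phi$ such that $\psi$ and $\psi^{-1}$ both have representatives as in Convention \ref{conv}. Recall that $\C_\pm(\phi)=\C_\pm(\psi)$. Proposition \ref{span}, applied to $\psi$ and to $\psi^{-1}$, shows that $\Delta_\pm(\phi)=\PP\C_\pm(\phi)$ and that these sets are simplices. In particular they are $\phi$-invariant and independent of all choices. They are disjoint by Proposition \ref{nobounded}, so Proposition \ref{NS} applies to $\phi$ and gives the remaining claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Take $\psi$ as above, and let $f$ and $M$ belong to $\psi$. The lengths of the iterates of a loop are unbounded in both directions, so non-zero rational currents lie in neither cone. By symmetry and Theorem \ref{main}, it remains to show that $\psi^n[\mu]$ converges as $n\to\infty$. This is clear if $\mu\in\C_-$, since $\mu$ is then a finite sum of eigencurrents with positive eigenvalues.

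Let $\mu\notin\C_-$ and $v_n=v(\psi^n\mu)$. By Lemma \ref{easy}, the sequence $i(\psi^n\mu)$ is bounded, so some $\ell(\psi^n\mu)$ is positive, and $\|\psi^n\mu\|$ grows exponentially. By \eqref{ccurr} with $|\gamma|=1$, the vectors $b_n=v_{n+1}-Mv_n$ are bounded. Let $\pi$ be the spectral projection of $M$ for the eigenvalues of modulus greater than $1$. Inverting $M$ on the image of $\pi$, set
\[
w=\pi v_0+\sum_{k\ge0}M^{-k-1}\pi b_k .
\]
Then $\pi v_n-M^nw$ is bounded, and $v_n-\pi v_n$ grows at most polynomially. So $w\ne0$, and the Jordan form gives
\[
v_n=n^d\lambda^n\Big(\sum_j\omega_j^n\,u_j+o(1)\Big).
\]
Here $d\ge0$, $\lambda>1$, the $\omega_j$ are distinct complex numbers of modulus $1$, and $u_j\neq0$ is an eigenvector of $M$ for $\lambda\omega_j$.

Let $n\to\infty$ along a sequence on which all $\omega_j^n\to1$. By Theorem \ref{main}, the currents $\psi^n\mu/(n^d\lambda^n)$ accumulate at some $\nu\in\C_+$, and $v(\nu)=\sum_ju_j$. On the other hand, \eqref{ccurr} and Proposition \ref{edge} show that each $v(\mu_+(e))$ is an eigenvector of $M$ with a positive eigenvalue, and $v(\nu)$ is a combination of these. Hence $1$ is the only $\omega_j$. It follows that $v_n/\|\psi^n\mu\|$ converges to a vector $v$, and that $\|\psi^{n+1}\mu\|/\|\psi^n\mu\|\to\lambda$.

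Now apply \eqref{ccurr} to $\psi^{t-n}\mu/\|\psi^{t-n}\mu\|$, on which $i$ tends to $0$ as $t\to\infty$. It shows that every accumulation point $a$ of $\langle\gamma,\psi^t\mu\rangle/\|\psi^t\mu\|$ satisfies \eqref{unique}. So there is only one, and $\psi^t[\mu]$ converges.
\end{proof}

\begin{rem}
The train track map for $\phi^{-1}$ served in Theorem \ref{main} only to describe $\PP\C_-$ as a simplex. For an arbitrary hyperbolic $\phi$, Brinkmann \cite{Br} provides $\lambda>1$ and $m\ge1$ with $\lambda|c|\le\max\{|\phi^m(c)|,|\phi^{-m}(c)|\}$ for all loops $c$. This inequality extends to currents and excludes bounded orbits. Granting his theorem, Proposition \ref{NS} therefore gives North-South dynamics from $\PP\C_-$ to $\PP\C_+$ for every hyperbolic $\phi$. The finite dimensionality of the poles in that generality is due to Uyanik \cite{U2}, and we have not reproved it.
\end{rem}

\end{document}
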